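\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vfi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\omegb}{\overline\Omega}
\newcommand{\domeg}{\partial\Omega}
\newcommand{\A}{\mathcal A}
\newcommand{\Lin}{\mathcal L}

\begin{document}

\title{A Short Proof of Ergodic Behavior in the Dirichlet Problem for Subquadratic Viscous Hamilton-Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent{\bf Abstract} Barles, Porretta and Tabet Tchamba proved that, if $3/2<m\le2$ and the ergodic constant $c$ is positive, then the solution $u$ of the Dirichlet problem for $u_t-\Delta u+|Du|^m=f$ is such that $u+ct$ converges to a boundary blow-up solution $\vfi$ of the ergodic problem. We give a short proof. It uses the classical maximum principle and two explicit functions of $\vfi$, namely $(\vfi^{-\theta}+(1+ct)^{-\theta})^{-1/\theta}$ and $1/\vfi$. We also treat the remaining cases. If $c=0$, or if $c>0$ and $m\le3/2$, we show that $u+ct\to-\infty$ in every $C^2$ domain, with matching upper and lower rates.

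\medskip
\noindent{\bf Key-words:} viscous Hamilton-Jacobi equations, large time behavior, Dirichlet problem, ergodic problem, maximum principle.

\medskip
\noindent{\bf AMS subject classifications:} 35K55, 35B40, 35B50.
\end{small}

\tableofcontents

\section{Introduction}

This article concerns the limit as $t\to+\infty$ of the solution of
\begin{align}
u_t-\Delta u+|Du|^m&=f(x)&&\text{in }\Omega\times(0,+\infty),\label{eq}\\
u(x,0)&=u_0(x)&&\text{on }\omegb,\label{id}\\
u(x,t)&=g(x)&&\text{on }\domeg\times(0,+\infty).\label{bc}
\end{align}
Here $\Omega\subset\R^N$ is a bounded connected open set of class $C^2$, $1<m\le2$, $u_0\in C(\omegb)$ and $g=u_0|_{\domeg}$. We assume that $f$ is H\"older continuous on $\omegb$, which includes the case $f\in W^{1,\infty}(\Omega)$. There is a unique continuous viscosity solution, and it takes its boundary values pointwise (Barles and Da Lio \cite{BDL}).

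The superquadratic case $m>2$ was settled by Tabet Tchamba \cite{TT}. For $m\le2$, the behavior of $u$ is governed by the ergodic problem of Lasry and Lions \cite{LL}, whose unknowns are a constant $c$ and a function $\vfi$:
\begin{equation}\label{erg}
-\Delta\vfi+|D\vfi|^m=f+c\quad\text{in }\Omega,\qquad\vfi(x)\to+\infty\quad\text{as }x\to\domeg .
\end{equation}
For Lipschitz $f$, Barles, Porretta and Tabet Tchamba \cite{BPT} established the following description.
\begin{itemize}
\item[(i)] If $c<0$, then $u$ converges to the solution of the stationary Dirichlet problem.
\item[(ii)] If $c>0$ and $3/2<m\le2$, then $u+ct$ converges locally uniformly to a solution of \eqref{erg}.
\item[(iii)] In the other cases $u/t\to-c$, but $u+ct\to-\infty$ when $\Omega$ is star-shaped and $f+c$ satisfies a negativity condition.
\end{itemize}

Statement (ii) is their main result \cite[Theorem 3.4]{BPT}, and we know of no other proof than theirs. It has two parts. First, $u+ct$ is bounded from below by translating $\vfi$ along a mollified normal field. This requires estimates on $D^2\vfi$, the Lipschitz continuity of $f$, and separate constructions for $m<2$ and $m=2$. Second, the maximum of $u+ct-\vfi$ is prevented from escaping to $\domeg$. This is done with a half-relaxed limit, which is a subsolution of a degenerate equation with a generalized boundary condition.

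We replace each part by a single function of $\vfi$. The lower bound comes from
\[
\psi=\big(\vfi^{-\theta}+(1+ct)^{-\theta}\big)^{-1/\theta},
\]
which equals $1+ct$ on $\domeg$. If $(2-m)(1+\theta)<1$, a direct differentiation shows that $\psi$ is a subsolution of the equation for $u+ct$, up to an error $O(t^{-\theta})$. The error is integrable if $\theta>1$, and the two conditions are compatible exactly when $m>3/2$. No change of the space variable is made and no estimate on $D^2\vfi$ enters the computation. For the second part, we add $\eps(1/\vfi+t)$ to $u+ct-\vfi$ and apply the maximum principle before passing to the limit. No boundary condition is then needed for the limit.

Several ideas come from earlier work. The use of a monotone maximum together with the strong maximum principle follows Barles and Souganidis \cite{BS} and \cite{TT,BPT}. The function $1/\vfi+t$ plays the role of the boundary barrier in the proof of \cite[Lemma 3.1]{BPT}; it is a Lyapunov function of the kind used in ergodic control, see Ichihara \cite{I}. In the whole space, Barles, Quaas and Rodr\'iguez \cite{BQR} built sub- and supersolutions by composing the ergodic solution with functions of one variable; see also \cite{QR}. The point here is the particular choice of $\psi$, which fits both the Dirichlet condition and the blow-up of $\vfi$.

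This article is arranged as follows. Section~\ref{prelim} collects the facts on \eqref{erg} and constructs $\psi$. Section~\ref{asym} proves (i) and (ii). {\em The proof of the main theorem consists of Lemma~\ref{barrier} and Subsection~\ref{mainsec}.} Section~\ref{nonconv} proves (iii) with sharp rates and without any extra condition on $\Omega$ or $f$, an extension that we have not found in the literature. The Appendix reproves the known boundary behavior of $\vfi$ and contains one estimate used only in Section~\ref{nonconv}. No result of \cite{BPT} is used; its statements are numbered as in the arXiv version.

We write $d$ for the distance to $\domeg$, which is $C^2$ near $\domeg$, and
\[
\A z=z_t-\Delta z+|Dz|^m,\qquad\alpha=\frac{2-m}{m-1}.
\]
The letter $C$ denotes positive constants which do not depend on $(x,t)$.

\section{Preliminary Results on the Ergodic Problem}\label{prelim}

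Besides the classical comparison and maximum principles, we use the interior estimates for equations with at most quadratic growth in the gradient \cite[Chapters IV and V]{LSU}, in the following form.

\begin{itemize}
\item[(R)] Let $z$ be a bounded classical solution of $\A z=h(x)$ in a cylinder, with $h$ H\"older continuous. On any compact subcylinder, $z$, $z_t$, $Dz$ and $D^2z$ are bounded in a H\"older norm in terms of $m$, $\|z\|_\infty$, the H\"older norm of $h$ and the two cylinders.
\end{itemize}
Continuous viscosity solutions of \eqref{eq} are classical in the interior: one approximates them in small cylinders by the classical solutions of \cite[Chapter V, \S6]{LSU}, and uses comparison and (R). All the differential inequalities below therefore hold pointwise.

\begin{theor}[{Lasry and Lions \cite[Theorem VI.1]{LL}}]
There is a unique $c\in\R$ for which \eqref{erg} has a solution $\vfi$ in $W^{2,p}_{loc}(\Omega)$ for all $p<\infty$. This solution is unique up to an additive constant.
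\end{theor}

By Schauder theory, $\vfi\in C^2(\Omega)$. {\em We normalize it by $\min_\Omega\vfi=2$.}

\begin{lemma}\label{bdry}
There is $\gamma\in(0,1)$ such that, as $d\to0$,
\[
D\vfi=-\big((m-1)d\big)^{-\alpha-1}\big(Dd+O(d^\gamma)\big),\qquad
\vfi=\begin{cases}\dfrac{((m-1)d)^{-\alpha}}{2-m}\big(1+O(d^\gamma)\big)&\text{if }m<2,\\[2mm]
-\log d+O(1)&\text{if }m=2.\end{cases}
\]
\end{lemma}

The leading terms are due to Lasry and Lions \cite{LL} and to Porretta and V\'eron \cite{PV}, and finer expansions are given in \cite{LP}; see also \cite[Section 3]{PR}. For completeness, a short proof is included in the Appendix. The main theorem uses only the following consequence of the leading terms: as $d\to0$,
\begin{equation}\label{two}
\frac{|D\vfi|^{2-m}}{\vfi}\to2-m,\qquad\qquad\frac{|D\vfi|}{\vfi^{\,p}}\to+\infty\quad\text{whenever }(2-m)p<1 .
\end{equation}

We now come to the key computation.

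\begin{lemma}\label{barrier}
Let $\theta>0$ satisfy $(2-m)(1+\theta)<1$, and let $R(t)=R_0+kt$ with $R_0>0$ and $k\ge0$. The function
\[
\psi=\big(\vfi^{-\theta}+R^{-\theta}\big)^{-1/\theta}
\]
extends continuously to $\omegb\times[0,+\infty)$ and satisfies $0<\psi\le R$ and
\[
\A\psi\le f+c+C_0R^{-\theta}\quad\text{in }\Omega\times(0,+\infty),
\]
where $C_0>0$ does not depend on $R_0$.
\end{lemma}

\begin{proof}
Only the differential inequality needs a proof. Set $q=\psi/\vfi$ and $\sigma=(\psi/R)^\theta$, so that $q^\theta+\sigma=1$. Differentiating $\psi^{-\theta}=\vfi^{-\theta}+R^{-\theta}$ gives
\[
\psi_t=k(\psi/R)^{1+\theta}\le k\sigma,\qquad D\psi=q^{1+\theta}D\vfi,\qquad Dq=-q\sigma\,\frac{D\vfi}{\vfi},
\]
and hence
\[
\Delta\psi=q^{1+\theta}\Big(\Delta\vfi-(1+\theta)\,\sigma\,\frac{|D\vfi|^2}{\vfi}\Big).
\]
The assumption on $\theta$ reads $(1+\theta)(m-1)>\theta$. Since $q<1$, it yields
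\[
|D\psi|^m\le q^{1+\theta}q^\theta|D\vfi|^m=q^{1+\theta}(1-\sigma)|D\vfi|^m .
\]
Adding up and using \eqref{erg}, we find
\begin{equation}\label{key}
\A\psi\le k\sigma+q^{1+\theta}(f+c-\sigma G),\qquad G:=|D\vfi|^m-(1+\theta)\frac{|D\vfi|^2}{\vfi}.
\end{equation}
By \eqref{two}, $G/|D\vfi|^m\to1-(2-m)(1+\theta)>0$ and $|D\vfi|^m/\vfi^{1+\theta}\to+\infty$ as $d\to0$. Therefore $G\ge\vfi^{1+\theta}-C$ in $\Omega$, and so $q^{1+\theta}G\ge\psi^{1+\theta}-C$. Moreover $0\le1-q^{1+\theta}\le(1+1/\theta)\sigma$ by Bernoulli's inequality. Thus \eqref{key} gives
\[
\A\psi-(f+c)\le\sigma\big(C-\psi^{1+\theta}\big)=R^{-\theta}\,\psi^\theta\big(C-\psi^{1+\theta}\big),
\]
and $s^\theta(C-s^{1+\theta})$ is bounded from above for $s\ge0$.
\end{proof}

\section{Large Time Behavior: the Convergence Cases}\label{asym}

We begin with some remarks valid for every $c$. Set
\[
w=u+ct-\vfi,\qquad\Lin=-\Delta+b\cdot D,\qquad b=m|D\vfi|^{m-2}D\vfi .
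\]
The field $b$ is continuous in $\Omega$ (with $b=0$ where $D\vfi=0$). By the convexity of $p\mapsto|p|^m$,
\begin{equation}\label{lin}
w_t+\Lin w\le0\quad\text{in }\Omega\times(0,+\infty).
\end{equation}
Since $w\to-\infty$ as $x\to\domeg$, locally uniformly in $t$, the maximum principle shows that
\begin{equation}\label{mono}
M(t):=\max_{\Omega}w(\cdot,t)\quad\text{is nonincreasing.}
\end{equation}
Also, $u$ is bounded from above, by comparison with $C+\|f\|_\infty^{1/m}x_1$.

\subsection{The Stationary Regime: $c<0$}

This easy case is not needed in the sequel. It is treated in \cite[Proposition 2.2 and Theorem 3.1]{BPT}, where $f$ is only continuous.

\begin{prop}
Problem \eqref{eq}, \eqref{bc} has a stationary solution $u_\infty\in C(\omegb)$ if and only if $c<0$. In that case $u_\infty$ is unique and $u(\cdot,t)\to u_\infty$ uniformly on $\omegb$.
\end{prop}

\begin{proof}
If $u_\infty$ exists, then $u_\infty-\vfi$ is nonconstant, has an interior maximum and satisfies $\Lin(u_\infty-\vfi)\le-c$. The strong maximum principle forces $c<0$.

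Let $c<0$. Lemma~\ref{barrier}, with $k=0$ and $R_0$ large, gives $\psi\in C(\omegb)$ with $\A\psi\le f+c/2$. Hence $u\ge\psi-C$ and $u$ is bounded. Let $u_1,u_2$ be bounded solutions of \eqref{eq}, \eqref{bc}, and subtract a constant from $\psi$ so that $\psi\le u_1,u_2$. By convexity, $z=u_1-e^{-\eps t}(u_1-\psi)$ satisfies
\[
\A z\le f+e^{-\eps t}\big(c/2+\eps(u_1-\psi)\big)\le f
\]
for small $\eps>0$, so $z\le u_2$ by comparison. By symmetry $|u_1-u_2|\le Ce^{-\eps t}$, where $C$ and $\eps$ depend on $u_1,u_2$ only through their bounds. This gives uniqueness. Applied to $u$ and $u(\cdot,\cdot+s)$, $s>0$, it shows that $u(\cdot,t)$ converges uniformly. The limit is a stationary solution by (R).
\end{proof}

\subsection{The Ergodic Regime: $c>0$ and $3/2<m\le2$}\label{mainsec}

\begin{theor}[Main theorem]\label{main}
Assume that $c>0$ and $3/2<m\le2$. There is a constant $\ell\in\R$ such that
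\[
u(x,t)+ct\to\vfi(x)+\ell\quad\text{locally uniformly in $\Omega$, as }t\to+\infty .
\]
\end{theor}

\begin{proof}
1. {\em The function $u+ct$ is bounded from below.} Since $m>3/2$, we can choose $\theta>1$ with $(2-m)(1+\theta)<1$. Let $\psi$ be given by Lemma~\ref{barrier} with $R=1+ct$. Then
\[
z=\psi-1-\|u_0\|_\infty-C_0\int_0^t(1+cs)^{-\theta}\,ds
\]
satisfies $\A z\le f+c=\A(u+ct)$. Since $\psi\le1+ct$, we have $z\le u+ct$ on the parabolic boundary, and hence everywhere. As $\psi>0$ and $\theta>1$, this and \eqref{mono} give
\begin{equation}\label{bounds}
-C\le u+ct\le\vfi+M(0)\quad\text{in }\Omega\times[0,+\infty).
\end{equation}
In particular, $M(t)$ decreases to a finite limit $\ell$.

\medskip
\noindent2. {\em The value $\ell$ is approached on a fixed compact set.} We have $\Lin\vfi=f+c+(m-1)|D\vfi|^m$. By \eqref{two} with $p=2$,
\[
\Lin\Big(\frac1\vfi\Big)=-\frac{f+c+(m-1)|D\vfi|^m}{\vfi^2}-\frac{2|D\vfi|^2}{\vfi^3}\to-\infty\quad\text{as }d\to0 .
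\]
Fix a nonempty compact set $K\subset\Omega$ outside which $\Lin(1/\vfi)\le-1$, and set $M_K(s)=\max_{K\times[s,s+1]}w$. For $\eps,s>0$, the function
\[
w+\eps\Big(\frac1\vfi+t-s\Big)
\]
is a subsolution of \eqref{lin} in $(\Omega\setminus K)\times(s,s+1]$ and tends to $-\infty$ at $\domeg$. Its maximum over $\Omega\times[s,s+1]$ is therefore attained at a point where $t=s$ or $x\in K$. Since $0<1/\vfi\le1/2$, we get
\[
M(s+1)+\eps\le\max\Big\{M(s)+\frac\eps2,\ M_K(s)+\frac{3\eps}2\Big\}.
\]
For large $s$ we have $M(s)<M(s+1)+\eps/2$, and so $\ell-\eps/2\le M_K(s)\le M(s)$. As $\eps$ is arbitrary, $M_K(s)\to\ell$.

\medskip
\noindent3. {\em Conclusion.} Let $t_n\to+\infty$. By \eqref{bounds} and (R), a subsequence of $w(\cdot,t_n+\cdot)$ converges in $C^{2,1}_{loc}(\Omega\times\R)$ to a function $W$ with $W_t+\Lin W\le0$ and $W\le\ell$. By Step 2, $W=\ell$ at some point of $K\times[0,1]$. The strong maximum principle gives $W\equiv\ell$ in $\Omega\times(-\infty,0]$. Thus $w(\cdot,t_n)\to\ell$ locally uniformly along the subsequence. The limit does not depend on $(t_n)$, and the theorem follows.
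\end{proof}

\section{Divergence when $c=0$, or $c>0$ and $m\le3/2$}\label{nonconv}

In these cases we set
\[
\mu(t)=\begin{cases}(1+t)^{-1/\alpha}&\text{if }c>0,\\(1+t)^{1-m}&\text{if }c=0,\end{cases}
\qquad\qquad H(t)=\int_0^t\mu(s)\,ds .
\]
As $t\to+\infty$, $H(t)$ is of order
\[
t^{\frac{3-2m}{2-m}}\ \text{ if }c>0,\ m<\tfrac32;\qquad t^{2-m}\ \text{ if }c=0,\ m<2;\qquad\log t\ \text{ otherwise.}
\]

\begin{theor}\label{div}
Assume that $c=0$, or that $c>0$ and $m\le3/2$. There are $a,C>0$ such that
\[
-C\big(1+H(t)\big)\le u(x,t)+ct\le\vfi(x)+C-aH(t)\quad\text{in }\Omega\times[0,+\infty).
\]
In particular, $u+ct\to-\infty$ and $u/t\to-c$, locally uniformly in $\Omega$.
\end{theor}

\begin{remark}
Together with \eqref{bounds}, this gives the interior growth rates of \cite[Theorem 3.3]{BPT}. It also gives the divergence and the rates of \cite[Theorem 4.1]{BPT}, without the hypotheses made there on $\Omega$ and $f$.
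\end{remark}

The lower bound is a borderline variant of Lemma~\ref{barrier} and is proved in the Appendix. The upper bound follows from the linear inequality \eqref{lin}.

\begin{proof}[Proof of the upper bound]
1. We construct $\zeta\in C^2(\Omega)$ such that
\begin{equation}\label{zeta}
0\le\zeta\le Cd^{-\alpha-1},\qquad\Lin\zeta\le-1\quad\text{in }\Omega .
\end{equation}
By Lemma~\ref{bdry}, $b=-(\alpha+2)d^{-1}(Dd+O(d^\gamma))$, whence
\[
\Lin(d^{-p})=\big(p(\alpha+1-p)+O(d^\gamma)\big)d^{-p-2}.
\]
So $\zeta_0=d^{-\alpha-1}-d^{-\alpha-1+\gamma/2}$ satisfies $\Lin\zeta_0\le-1$ in a strip $\{d<\delta\}$. Let $\chi$ be smooth, convex and nondecreasing, with $\chi=0$ on $(-\infty,2\delta^{-\alpha-1}]$ and $\chi'=1$ near $+\infty$. Let $\zeta_1=\chi(\zeta_0)$ in the strip and $\zeta_1=0$ elsewhere. In the strip, $\Lin\zeta_1=\chi'\Lin\zeta_0-\chi''|D\zeta_0|^2$. Hence $\Lin\zeta_1\le0$ in $\Omega$, and $\Lin\zeta_1\le-1$ outside a compact set $K$.

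Take a nonnegative $\zeta_2\in C_c^2(\Omega)$ equal to $e^{kx_1}$ near $K$, where $k>\max_K|b|$. Then $\Lin\zeta_2$ is bounded in $\Omega$ and negative on $K$. For small $\eps>0$, a multiple of $\zeta_1+\eps\zeta_2$ satisfies \eqref{zeta}.

\medskip
\noindent2. There is $\kappa>0$ such that
\begin{equation}\label{layer}
w+H+\mu^{-\alpha}\le C\quad\text{where }d(x)\le\kappa\mu(t).
\end{equation}
Indeed, $w\le C+ct-\vfi$ because $u$ is bounded from above. If $m<2$, then $ct+H\le C\mu^{-\alpha}$ and $\vfi\ge d^{-\alpha}/C$, so a small $\kappa$ works. If $m=2$, then $c=\alpha=0$, $H=-\log\mu$ and $\vfi\ge-\log d-C$, so any $\kappa$ works.

\medskip
\noindent3. By \eqref{zeta}, we can choose $a\in(0,1]$ such that $a\mu\zeta\le\mu^{-\alpha}$ where $d=\kappa\mu$. The function $Z=w+a(\mu\zeta+H)$ satisfies
\[
Z_t+\Lin Z\le a(\mu'\zeta+\mu+\mu\Lin\zeta)\le0 .
\]
It is bounded from above on the parabolic boundary of $\{d(x)>\kappa\mu(t),\ t>0\}$, by \eqref{layer}. The maximum principle gives $w+aH\le Z\le C$ in this region, and \eqref{layer} gives $w+aH\le C$ in its complement.
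\end{proof}

\section{Appendix}

\begin{proof}[\bf Proof of Lemma~\ref{bdry}]
If $m=2$, then $\rho=e^{-\vfi}$ is positive in $\Omega$, vanishes on $\domeg$ and solves $\Delta\rho=(f+c)\rho$. Thus $\rho\in C^{1,1/2}(\omegb)$ by \cite[Theorem 9.15]{GT}, and its inner normal derivative $j$ is positive by Hopf's lemma. If $\bar x$ is the projection of $x$ on $\domeg$, then
\[
\rho(x)=j(\bar x)\,d\,\big(1+O(d^{1/2})\big),\qquad D\rho(x)=j(\bar x)Dd+O(d^{1/2}),
\]
and the claim follows.

Let $m<2$. We use barriers of the type introduced in \cite{LL}, and then rescale. The function $\Phi(r)=((m-1)r)^{-\alpha}/(2-m)$ satisfies $\Phi'=-((m-1)r)^{-\alpha-1}$ and $\Phi''=|\Phi'|^m$. Fix $\beta$ with $\max(0,\alpha-1)<\beta<\alpha$, and set $\Phi_\pm=\Phi\pm r^{-\beta}$. As $r\to0$,
\[
-\Phi_\pm''+|\Phi_\pm'|^m=\pm\big(\beta(\alpha+1-\beta)+o(1)\big)r^{-\beta-2},
\]
and this dominates $|\Phi_\pm'(r)\Delta d|+|f+c|=O(r^{-\alpha-1})$. Hence there is $\delta>0$ with the following property. For $0<\eps<\delta/2$, $\Phi_+(d-\eps)$ is a strict supersolution of the equation in \eqref{erg} in $\{\eps<d<\delta\}$, and $\Phi_-(d+\eps)$ is a strict subsolution in $\{0<d<\delta\}$. The functions $\vfi-\Phi_+(d-\eps)$ and $\Phi_-(d+\eps)-\vfi$ tend to $-\infty$ at $\{d=\eps\}$ and at $\domeg$ respectively, so their maxima are attained on $\{d=\delta\}$. Letting $\eps\to0$ gives $\vfi=\Phi(d)+O(d^{-\beta})$.

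Now let $r=d(x)$ be small. On $\{|y|<1/2\}$, the function $r^\alpha\vfi(x+ry)$ is uniformly bounded and solves the equation with right-hand side $r^{\alpha+2}(f(x+ry)+c)$. By (R), it is uniformly bounded in $C^2(\{|y|\le1/4\})$, and so is $r^\alpha\Phi(d(x+ry))$. The difference of these two functions is $O(r^{\alpha-\beta})$. By interpolation, its gradient at $y=0$ is $O(r^{(\alpha-\beta)/2})$. This proves the lemma with $\gamma=(\alpha-\beta)/2$.
\end{proof}

\begin{proof}[\bf Proof of the lower bound in Theorem~\ref{div}]
In Lemma~\ref{barrier}, the integral $\int_\psi^\vfi s^{-1-\theta}ds$ depends only on $t$. We keep this structure and replace $s^{1+\theta}$ by a function $P$ of critical growth.

\medskip
\noindent1. For $s\ge1$, let
\[
P(s)=e^{s/2}\ \text{ if }m=2,\qquad P(s)=(s+s^{1-\eps})^{\frac1{2-m}}\ \text{ if }m<2,
\]
where $0<\eps<\min(1,\gamma/\alpha)$. Then $P'\ge1/2$ and $P'/P^{m-1}$ is nonincreasing; for $m<2$ this is the concavity of $P^{2-m}$. We claim that
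\begin{equation}\label{G}
G:=|D\vfi|^m-\frac{P'(\vfi)}{P(\vfi)}|D\vfi|^2\quad\text{satisfies}\quad\frac G{P(\vfi)}\to+\infty\ \text{ as }d\to0 .
\end{equation}
If $m=2$, then $G$ is of order $d^{-2}$ and $P(\vfi)$ is of order $d^{-1/2}$. If $m<2$, then
\[
(2-m)\frac{sP'(s)}{P(s)}=1-\frac{\eps s^{-\eps}}{1+s^{-\eps}},\qquad|D\vfi|^{2-m}=(2-m)\vfi\,\big(1+o(\vfi^{-\eps})\big),
\]
the second formula coming from Lemma~\ref{bdry}. So $G\sim\eps\vfi^{-\eps}|D\vfi|^m$ is of order $d^{\alpha\eps-\alpha-2}$, while $P(\vfi)$ is of order $d^{-\alpha-1}$. Since $\alpha\eps<1$, \eqref{G} follows.

\medskip
\noindent2. Let $\nu(t)=\Lambda\mu(t+T)$, with $\Lambda=\alpha c^{-1/\alpha}$ if $c>0$ and $\Lambda=1$ if $c=0$. For $T$ large, $\nu\le\int_1^2ds/P\le1$, and we can define $\psi\in[1,\vfi)$ by
\[
\int_\psi^\vfi\frac{ds}{P(s)}=\nu(t).
\]
This function extends continuously to $\omegb\times[0,+\infty)$. From $\nu\le\int_\psi^\infty ds/P$ we get $\psi\le(\alpha/\nu)^\alpha$ if $m<2$, and $\psi\le2\log(2/\nu)$ if $m=2$. In all cases,
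\begin{equation}\label{size}
\psi\le ct+C_T\big(1+H(t)\big).
\end{equation}

\medskip
\noindent3. Set $\lambda=P(\psi)/P(\vfi)\in(0,1)$ and $\sigma=1-\lambda^{m-1}$. Then
\[
\psi_t=|\nu'|P(\psi),\qquad D\psi=\lambda D\vfi,\qquad\Delta\psi=\lambda\Big(\Delta\vfi-\frac{P'(\vfi)-P'(\psi)}{P(\vfi)}|D\vfi|^2\Big).
\]
The monotonicity of $P'/P^{m-1}$ gives $P'(\vfi)-P'(\psi)\le\sigma P'(\vfi)$. As in \eqref{key}, we obtain
\[
\A\psi\le|\nu'|P(\psi)+\lambda(f+c-\sigma G).
\]
Since $\log(1/\lambda)=\int_\psi^\vfi(P'/P)\,ds\ge\nu/2$, we have $|\nu'|\le C\nu\le C\sigma$. Also $1-\lambda\le\sigma/(m-1)$. With \eqref{G}, this yields
\[
\A\psi-(f+c)\le\sigma\Big(C+\lambda\big(CP(\vfi)-G\big)\Big)\le\sigma\big(C_1-P(\psi)\big),
\]
where $C_1$ does not depend on $T$.

Choose $B\ge1$ with $P(B)\ge C_1$, and fix $T$ so large that $\nu\le\int_B^{B+1}ds/P$. Where $\psi\ge B$, the right-hand side above is nonpositive. Where $\psi<B$, we have $\vfi\le B+1$, and so
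\[
\sigma\le\log(1/\lambda)\le\nu\max_{[1,B+1]}P' .
\]
Hence $\A\psi\le f+c+C\mu$ everywhere. By \eqref{size} and comparison, $u+ct\ge\psi-C(1+H)$ for $C$ large enough. Since $\psi\ge1$, the proof is complete.
\end{proof}

\end{document}
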